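# Instability of the periodic nonlinear Schrödinger equation up to the scaling exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ, Colliander and Tao showed that the solution map of the periodic equation $iu_t+u_{xx}=\pm|u|^{p-1}u$ is discontinuous from $H^s(\mathbb T)$ into the distributions when $s<0$. We show that for odd $p\ge7$ this instability persists at nonnegative regularity. For the focusing equation it occurs exactly when $s<\frac12-\frac2{p-1}$. For nonnegative $s$ in this range, any two elements of $H^s$ with the same mass are joined, up to arbitrarily small errors in $H^s$, by a smooth solution in an arbitrarily short time. For the defocusing equation we prove instability at every nonzero point of $L^2$, and at nonzero constants in $H^s$ for small $s>0$ when $p\ge9$.

## 1. Unstable Cauchy problems with finite mass

A Cauchy problem can be ill-posed in a Sobolev space and still be stable when its solutions are observed in a weaker topology. A concentrated bubble of small mass may inflate a Sobolev norm, for instance, without being visible to any fixed test function. It is more serious when a small perturbation of the datum immediately changes the large-scale behaviour of the solution. This paper asks how much regularity is compatible with this second kind of failure.

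We consider
$$iu_t+u_{xx}=\omega\mathcal N(u),\qquad \mathcal N(u):=|u|^{p-1}u,\tag{NLS}$$
on $\mathbb T=\mathbb R/2\pi\mathbb Z$, where $p\ge3$ is odd and $\omega=1$ (defocusing) or $\omega=-1$ (focusing). The mass $\int|u|^2$ is conserved, and the scaling exponent is
$$s_p:=\frac12-\frac2{p-1}.$$

Christ, Colliander and Tao [9, Theorem 1], who use the complex conjugate equation, proved the following for $s<0$. Arbitrarily near a nonzero constant in $H^s$ there are data whose zero Fourier mode moves a fixed distance in an arbitrarily short time. Much more is now known at negative regularity. For $p=3$, Molinet [18] proved discontinuity at fixed times for the weak topology of $L^2$, Guo and Oh [13] proved non-existence of solutions, and Oh and Wang [19] proved norm inflation for $s\le-\frac12$. Carles, Dumas and Sparber [6] treated higher dimensions. For $p\ge5$ and every $s<0$, Carles and Kappeler [8] obtained norm inflation with infinite loss of regularity; see also Kishimoto [15]. None of these arguments uses perturbations which tend to zero in $L^2$.

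For $s\ge0$, Bourgain [3] proved local well-posedness when $p=3$, and when $p\ge5$ and $s>s_p$. For $p\ge7$ it also holds at $s=s_p$ [21], [17]. For $0<s<s_p$ there are results on norm inflation and partial loss of regularity, in various geometries [10], [1], [20], [5], [7]. They rely on bubbles of vanishing mass, and give no separation of solutions in $L^2$ or as distributions. We know of no earlier version of [9, Theorem 1] with $s\ge0$.

Say that $f$ *jumps to* $g$ *in* $H^s$ if for every $\delta>0$ there are $0<T<\delta$ and a smooth solution of (NLS) on $[0,T]$ with
$$\|u(0)-f\|_{H^s}+\|u(T)-g\|_{H^s}<\delta .$$

**Theorem 1.** *Let $\omega=-1$, let $p\ge7$ be odd, and let $0\le s<s_p$. For $f,g\in H^s(\mathbb T)$, $f$ jumps to $g$ in $H^s$ if and only if $\|f\|_{L^2}=\|g\|_{L^2}$.*

A constant $f$ and $g=-f$ give the instability of [9] for all $s<s_p$. The range is optimal, since for $s\ge s_p$ well-posedness in $H^{s_p}$ forces $g=f$.

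Theorem 1 is deduced from the next result, which also shows that the instability occurs among solutions with a common interval of existence.

**Theorem 2.** *Let $\omega,p,s$ be as in Theorem 1. There is $h_0=h_0(p)>0$ with the following property. Let $v$ be a smooth solution on $[0,h]$, $h\le h_0$, and let $f\in H^s$ satisfy $|f|=|v(0)|$ almost everywhere. Then for every $\delta>0$ there are $0<T<\delta$ and a smooth solution $u$ on $[-T,h]$ with*
$$\|u(-T)-f\|_{H^s}+\sup_{0\le t\le h}\|u(t)-v(t)\|_{H^s}<\delta .$$

The mechanism is as follows. A soliton of width $\lambda^{-1}$ has $H^s$ norm about $\lambda^{s-s_p}$. When it crosses a background at speed $2\nu\lambda$, it shifts the phase of the background by about $1/\nu$. About $\nu$ solitons therefore produce any prescribed phase, and their total $H^s$ norm is small if $\nu$ is a small power of $\lambda$.

The defocusing equation has no such solitons, and our result for it is weaker.

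**Theorem 3.** *Let $\omega=1$, let $p\ge7$ be odd, and let $\theta\in\mathbb R$.*

*(i) Every $f\in L^2(\mathbb T)$ jumps to $e^{-i\theta}f$ in $L^2$.*

*(ii) If $p\ge9$, there is $\sigma_p>0$ such that every constant $f$ jumps to $e^{-i\theta}f$ in $H^s$ for $0\le s<\sigma_p$.*

Here, as in [9], high frequencies rotate the phase of low ones. The single high mode of [9] is replaced by a wave with small mass but large space-time $L^{p-1}$ norm. We do not determine the optimal defocusing range.

The focusing argument uses the linear theory of Krieger and Schlag [16] and the threshold scattering theorem of Campos, Farah and Roudenko [4]. Several ideas are also borrowed. One parameter is adjusted for each unstable soliton, as in Côte, Martel and Merle [11]. Weyl bounds control concentrated profiles on the torus, as in Ionescu and Pausader [14]. Moving mass by phase changes and free evolution is familiar from bilinear control; see [2]. The averaging in Section 5 follows [6].

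Throughout, $\langle u,v\rangle=\operatorname{Re}\int u\bar v$ and $\langle x\rangle=(1+x^2)^{1/2}$. Positive exponents $C,c$ depend only on $p$. Implied constants may depend on the fixed data, but not on the large parameter.

## 2. An approximate solution of the focusing NLS

In Sections 2–4 we take $\omega=-1$. Let $Q$ be the positive even decaying solution of $Q''-Q+Q^p=0$. Let $\nu\to\infty$ through the integers and put
$$\lambda=\nu^A,\qquad \varepsilon=\lambda^{-2/(p-1)},\qquad D=10A+2,$$
where the integer $A\ge5p$ is large in terms of $p$ and $s$. In particular $\varepsilon\le\nu^{-10}$. Fix an even cutoff $\eta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$.

If $U$ solves
$$\mathcal E(U):=iU_t+U_{xx}-U+\mathcal N(U)=0$$
on $\mathbb T_\lambda=\mathbb R/2\pi\lambda\mathbb Z$, then
$$u(t,x)=\lambda^{\frac2{p-1}}e^{-i\nu\lambda x+i(1-\nu^2)\lambda^2t}\,U(\lambda^2t,\lambda x+2\nu\lambda^2t)\tag{2.1}$$
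solves (NLS) on $\mathbb T$. This map multiplies $L^2$ norms by $\lambda^{-s_p}$. It sends $Q$ to a soliton moving to the left. It sends the plane wave $\beta e^{i(\nu x-\Omega t)}$, where $\Omega=\nu^2+1-|\beta|^{p-1}$, to a spatially constant solution.

We first join one soliton to a plane wave. For $U=\Phi(x-x_0,\nu x-\Omega t+\vartheta_0)$ we have $\mathcal E(U)=\mathcal P(\Phi)$, where
$$\mathcal P(\Phi)=-i\Omega\,\partial_\vartheta\Phi+(\partial_y+\nu\partial_\vartheta)^2\Phi-\Phi+\mathcal N(\Phi).$$

**Lemma 2.1.** *Fix $b>0$ and put $\kappa=\frac{p+1}4\int_{\mathbb R}Q^{p-1}$. There exist $\beta\in\mathbb C$ and a smooth $\Phi(y,\vartheta)$, a trigonometric polynomial of bounded degree in $\vartheta$, such that:*

*(a) $\Phi=\beta e^{i\vartheta}$ for $y\ge\nu$, and $\Phi=\bar\beta e^{i\vartheta}$ for $y\le-\nu$;*

*(b) $\Phi-Q=O(\varepsilon)$ and $\mathcal P(\Phi)=O(\nu^{-D})$, uniformly and with all derivatives;*

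*(c) $|\beta|/\varepsilon\to b$ and $2\nu\arg\beta\to\kappa$.*

*Proof.* Let $\mathcal C$ be the real vector space of finite sums $\sum\phi_k(y)e^{ik\vartheta}$ such that $\phi_k(-y)=\overline{\phi_k(y)}$, and such that $\phi_1'$ and all $\phi_k$ with $k\ne1$ are Schwartz. It is closed under the product $\Phi_1\overline{\Phi_2}\cdots\Phi_p$.

Write $\mathcal N_k$ for the $k$-th harmonic of $\mathcal N(\Phi)$, and set $\beta=\phi_1(+\infty)$ and $\mu=1/\nu$. The equation $\mathcal P(\Phi)=0$ reads
$$\begin{aligned}
\phi_0''-\phi_0+\mathcal N_0&=0,\\
\phi_1'&=\tfrac{i\mu}2\big(\phi_1''+\mathcal N_1-|\beta|^{p-1}\phi_1\big),\\
k(k-1)\phi_k&=2ik\mu\phi_k'+\mu^2\big(\phi_k''+(k-1-k|\beta|^{p-1})\phi_k+\mathcal N_k\big)\quad(k\ne0,1).
\end{aligned}$$
We solve this in formal power series in two real variables $\alpha,\mu$, with coefficients in $\mathcal C$, constant term $Q$, and $\phi_1(0)=\alpha$.

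Suppose the terms of total degree less than $n$ are known. Because of the factors $\mu$, the last two equations determine the terms of degree $n$ for $k\ne0$. The right side of the second equation is Schwartz, since $\mathcal N_1\to\mathcal N(\beta)$ at $+\infty$. The operations $i\partial_y$ and $i\int_0^y$ preserve the symmetry.

The first equation then takes the form $L_+\operatorname{Re}\phi+iL_-\operatorname{Im}\phi=F$, where
$$L_+=-\partial^2+1-pQ^{p-1},\qquad L_-=-\partial^2+1-Q^{p-1},$$
and $F$ is a known Schwartz function with even real part and odd imaginary part. The kernels of $L_+$ and $L_-$ are spanned by $Q'$ and $Q$. So there is a unique Schwartz solution with the same parities as $F$. This completes the induction.

Every term other than $Q$ contains a factor $\alpha$. The only term of degree one is $\alpha e^{i\vartheta}$, and hence
$$\phi_1=\alpha\Big(1+i\mu\frac{p+1}4\int_0^yQ^{p-1}+O(\mu^2+\alpha\mu)\Big).$$
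Truncate at total degree $D+2$, set $\alpha=b\varepsilon$ and $\mu=1/\nu$, and let $\beta$ be the limit of the truncated $\phi_1$. This gives (b) and (c). Finally use $\eta(y/\nu)$ to replace $\Phi$ by its limits for $|y|\ge\nu$. This changes $\Phi$ and its derivatives by $O(\nu^{-n})$ for every $n$, and gives (a). ∎

We now assemble trains of solitons. Fix step functions
$$f_0=\sum_\ell c_\ell1_{I_\ell},\qquad g_0=\sum_\ell c_\ell e^{i\theta_\ell}1_{I_\ell},$$
where the $I_\ell=(a_\ell,a_\ell+d)$ are disjoint arcs, $c_\ell\ne0$, and $2\pi\le\theta_\ell<4\pi$. Let $\Phi_\ell,\beta_\ell,\Omega_\ell$ come from Lemma 2.1 with $b=|c_\ell|$. Fix $0<\varrho<d/10$ and put
$$n_\ell=\Big\lfloor\frac{\theta_\ell\nu}\kappa\Big\rfloor,\qquad L=\frac{\kappa\varrho\lambda}{8\pi\nu},\qquad T_*=\frac{(d-5\varrho)\lambda}{2\nu},\qquad q_0=\lambda^{1/10}.$$
Thus $T_*\sim L$.

The $\ell$-th train has one centre in each of the intervals
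$$\lambda(a_\ell+d-3\varrho)+[(2k-1)L,2kL],\qquad1\le k\le n_\ell.$$
List the centres of all trains as $x_1,\dots,x_J$, so that $J\sim\nu$, and let $B_j=[x_j-\nu,x_j+\nu]$. The centres are $L$-separated. We choose them successively so that also
$$|x_j-x_{j'}-2\pi\lambda n/q|\ge\lambda^{1/2}\qquad(j\ne j',\ n\in\mathbb Z,\ 1\le q\le q_0).\tag{2.2}$$
This is possible because each choice must avoid a set of measure $O(\nu q_0^2\lambda^{1/2})=o(L)$.

Let $k_\ell(x)$ count the centres of the $\ell$-th train to the left of $x$, and put
$$U_\ell^\flat=|\beta_\ell|\exp i\big(\nu x-\Omega_\ell t+\arg c_\ell+2k_\ell(x)\arg\beta_\ell\big).$$
If $x_j$ is the $k$-th centre of this train, define on $B_j$
$$U_\ell=\Phi_\ell\big(x-x_j,\ \nu x-\Omega_\ell t+\arg c_\ell+(2k-1)\arg\beta_\ell\big).$$
Elsewhere let $U_\ell=U_\ell^\flat$. By (a), $U_\ell$ is smooth.

Choose $\chi_\ell(0,\cdot)\in C_c^\infty(I_\ell)$, equal to $1$ on $[a_\ell+\varrho,a_\ell+d-\varrho]$ and monotone on either side. Let $\chi_\ell(t,x)$ be the Taylor polynomial in $t$, of degree $D$, for
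$$i\chi_t+\chi_{xx}+\lambda^2|\beta_\ell|^{p-1}(\mathcal N(\chi)-\chi)=0.$$
It is still supported in $I_\ell$ and equal to $1$ on the inner arc. Define on $[0,T_*]\times\mathbb T_\lambda$
$$U=\sum_\ell\chi_\ell\big(\lambda^{-2}t,\lambda^{-1}(x-2\nu t)\big)U_\ell .$$
Define $U^\flat$ in the same way from the $U_\ell^\flat$, and let $S$ be its image under (2.1). Then
$$|U|+\nu^{-1}|U_x|+\nu^{-2}|U_t|\lesssim1,$$
and $U=O(\varepsilon)$ outside $\bigcup B_j$.

**Lemma 2.2.** *For $0\le t\le T_*$ we have $\|\mathcal E(U)\|_{H^1}\lesssim\lambda^{-10}$. For $0\le r<\frac12$, the image of $U-U^\flat$ under (2.1) is $O(\nu^3\lambda^{r-s_p})$ in $H^r$, and*
$$\|S(\lambda^{-2})-f_0\|_{H^r}+\|S(\lambda^{-2}T_*)-g_0\|_{H^r}\le C(f_0,g_0,r)\varrho^{\frac12-r}+o(1).$$

*Proof.* In the variables of (NLS), the $\ell$-th train moves from $[a_\ell+d-3\varrho,a_\ell+d-2\varrho]$ to $[a_\ell+2\varrho,a_\ell+3\varrho]$, so it stays where $\chi_\ell=1$. By Lemma 2.1 the error on $\bigcup B_j$ is $O(\nu^{2-D})$ in $H^1$. The Taylor error is smaller, since $\lambda^{-2}T_*\le\lambda^{-1}$.

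The bound $|\hat F(n)|\lesssim\min(\|F\|_{L^1},\|F\|_{BV}/\langle n\rangle)$ gives
$$\|F\|_{H^r}\lesssim\|F\|_{L^1}^{\frac12-r}\|F\|_{BV}^{\frac12+r}.$$
The image of $U-U^\flat$ is supported in $O(\nu)$ intervals of length $2\nu/\lambda$. Its $L^1$ norm is $O(\nu^2\lambda^{\frac2{p-1}-1})$ and its $BV$ norm is $O(\nu^3\lambda^{\frac2{p-1}})$. This proves the second claim.

For the third, note that $2n_\ell\arg\beta_\ell\to\theta_\ell$. Both differences therefore have $L^1$ norm at most $C\varrho+o(1)$ and $BV$ norm at most $C+o(1)$, with $C$ depending only on $f_0,g_0$. ∎

## 3. From approximate to exact solutions

Put $\mathcal D_0=i\partial_t+\partial_x^2-1$ and $V_Qw=Q^{p-1}(p\operatorname{Re}w+i\operatorname{Im}w)$. The linearization of $\mathcal E$ at $Q$ is
$$\mathcal D_0+V_Q=i(\partial_t-\mathcal A),\qquad \mathcal Aw=L_-\operatorname{Im}w-iL_+\operatorname{Re}w.$$

We use the following results of Krieger and Schlag [16, §§6–9], valid for $p>5$. The real space $L^2(\mathbb R;\mathbb C)$ is the direct sum of three $\mathcal A$-invariant subspaces, mutually orthogonal for the form $\langle i\cdot,\cdot\rangle$:

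- the generalized kernel, spanned by $Z_1=iQ$, $Z_2=Q'$, $Z_3=\frac2{p-1}Q+xQ'$ and $Z_4=ixQ$;
- the span of two Schwartz functions with $\mathcal AY_\pm=\pm e_0Y_\pm$, where $e_0>0$;
- a subspace whose projection $P_c$ satisfies
$$\|e^{t\mathcal A}P_cF\|_2\lesssim\|F\|_2,\qquad\|\langle x\rangle^{-1}e^{t\mathcal A}P_cF\|_\infty\lesssim|t|^{-3/2}\|\langle x\rangle F\|_1 .$$

It follows that
$$\|\langle x\rangle^{-2}e^{t\mathcal A}P_cF\|_2\lesssim\langle t\rangle^{-3/2}\|\langle x\rangle^2F\|_2.\tag{3.1}$$
Among the pairings $\langle iZ_k,Z_l\rangle$ with $k<l$, exactly those with $(k,l)=(1,3),(2,4)$ are nonzero.

Let $\pi_+(F)$ denote the coefficient of $Y_+$ in $F$. Write $\|F\|_\gamma$ for the $L^2$ norm of $e^{-\gamma t}F$ over $0\le t\le T_*$ and over space, if $F$ depends on space. For a family indexed by $j$, this norm also includes an $\ell^2$ sum. Constants below are uniform in $0<\gamma\le e_0/2$.

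**Lemma 3.1.** *Suppose that $r\in C([0,T_*];L^2(\mathbb R))$, $r(0)=0$, $\pi_+(r(T_*))=0$, and*
$$(\mathcal D_0+V_Q)r=H+ib_1(t)Z_1+ib_2(t)Z_2+i\alpha1_{[0,1]}(t)Y_+$$
*with $b_1,b_2,\alpha$ real. Then*
$$|\alpha|+\|\langle x\rangle^{-2}r\|_\gamma\lesssim\|\langle x\rangle^2H\|_\gamma+\sum_{k=1}^4\|\langle ir,Z_k\rangle\|_\gamma .$$

*Proof.* The function $y=\pi_+(r)$ vanishes at both endpoints and solves
$$y'=e_0y+\pi_+(-iH)+\alpha1_{[0,1]}.$$
Integrating against $e^{-e_0t}$ bounds $\alpha$. Solving backward from $T_*$ and using Young's inequality bounds $\|y\|_\gamma$. The $Y_-$ component and $P_cr$ are bounded by solving forward, using (3.1) for the latter. The four pairings determine the remaining component. ∎

The next lemma bounds the radiation which reaches one soliton from the others, or from itself after going round the circle. In any expression carrying the index $j$, the objects $\langle x\rangle,V_Q,Z_k,Y_+,\pi_+$ are translated to $x_j$.

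**Lemma 3.2.** *Let $G_j$ be supported in $B_j$. With zero initial data, solve $\mathcal D_0r_j=G_j$ on $\mathbb R$ and $\mathcal D_0\tilde r=\sum G_j$ on $\mathbb T_\lambda$. Then*
$$\|1_{B_j}\langle x\rangle^{-2}(\tilde r-r_j)\|_\gamma\lesssim(\gamma L)^{-1}\|\langle x\rangle^2G_j\|_\gamma .$$

*Proof.* Extend $G_j$ by zero for $t>T_*$, and integrate against $e^{i\tau t-\gamma t}$ over $t>0$. Then $\mathcal D_0$ becomes $\partial_x^2+\xi^2$, where $\xi^2=\tau-1+i\gamma$ and $\operatorname{Im}\xi>0$. Its inverse has kernel $e^{i\xi|x-y|}/(2i\xi)$ on the line, and the periodization of this kernel on the circle.

The lifted centres are $L$-separated, and $|\xi|\operatorname{Im}\xi\ge\gamma/2$. So the $L^1(B_{j'})\to L^\infty(B_j)$ norms of the operators producing $\tilde r-r_j$ have row and column sums at most
$$\sum_{n\ge1}|\xi|^{-1}e^{-nL\operatorname{Im}\xi/2}\le\frac4{\gamma L}.$$
Schur's test and Plancherel's theorem in $\tau$ finish the proof. ∎

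Let $\mathcal D=\mathcal D_0+V$ be the linearization of $\mathcal E$ at $U$. Since $V$ is symmetric,
$$\frac d{dt}\langle iw,Z\rangle=\langle\mathcal Dw,Z\rangle-\langle w,\mathcal DZ\rangle.\tag{3.2}$$

Let $Z_{j1}=i\Phi-\partial_\vartheta\Phi$ and $Z_{j2}=\partial_y\Phi$, evaluated at the arguments which define $U$ on $B_j$. By Lemma 2.1(a) they are supported in $B_j$. We claim that
$$\|\mathcal DZ_{j1}\|_2+\|\mathcal DZ_{j2}\|_2+|\langle iZ_{j1},Z_{j2}\rangle|\lesssim\lambda^{-10}.\tag{3.3}$$
The first two bounds follow from Lemma 2.1(b), because $\mathcal P$ commutes with phase rotations and with translations in $y$ and $\vartheta$. For the third, write $iZ_{j1}=\sum(k-1)\phi_ke^{ik\vartheta}$. Equal harmonics contribute $\frac12\sum(k-1)\int(|\phi_k|^2)'=0$. Unequal harmonics contribute $O(\nu^{-n})$ for every $n$, by integration by parts.

For $k=3,4$ put $Z_{jk}=\eta((x-x_j)/\nu)Z_k$. Define $\zeta_j(t)$ by adding $O(\varepsilon)$ real multiples of $Z_{j3},Z_{j4}$ to $\eta((x-x_j)/\nu)Y_+$ so that
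$$\langle i\zeta_j,Z_{j1}\rangle=\langle i\zeta_j,Z_{j2}\rangle=0.\tag{3.4}$$
Since $\varepsilon\le\nu^{-10}$, we have, uniformly in $j$ and $t$,
$$\|\langle x\rangle^2(Z_{jk}-Z_k)\|_2+\|\langle x\rangle^2(\zeta_j-Y_+)\|_2+\sup_{B_j}\langle x\rangle^4|V-V_Q|=o(1).\tag{3.5}$$
Outside $\bigcup B_j$ we have $|V|\lesssim\lambda^{-2}$.

**Proposition 1.** *There is a constant $M$ and, for large $\nu$, a real-linear map $F\mapsto(w,\alpha_1,\dots,\alpha_J)$ such that*
$$\mathcal Dw=F+i1_{[0,1]}(t)\sum_j\alpha_j\zeta_j,\qquad w(0)=0,\tag{3.6}$$
*and, for every $M/L\le\gamma\le e_0/2$,*
$$\|e^{-\gamma t}w\|_{L^\infty_tH^1}\lesssim\nu\gamma^{-2}\|e^{-\gamma t}F\|_{L^2_tH^1}.$$

*Proof.* For any $\alpha\in\mathbb R^J$, solve (3.6) and decompose
$$w=r+\sum_j\sum_{k=1,2}a_{jk}(t)Z_{jk},\qquad\langle ir,Z_{j3}\rangle=\langle ir,Z_{j4}\rangle=0.$$
By (3.5) this determines real numbers $a_{jk}$, with $\sum|a_{jk}|^2\lesssim\|w\|_2^2$. Then $\mathcal D_0r=\sum G_j+G_\infty$, where
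$$G_j=-1_{B_j}Vr+i\alpha_j1_{[0,1]}\zeta_j-i\sum_{k=1,2}\dot a_{jk}Z_{jk},$$
$$G_\infty=F-\sum_{j,k}a_{jk}\mathcal DZ_{jk}-1_{(\bigcup B_j)^c}Vr.$$
Define $r_j,\tilde r$ as in Lemma 3.2. We first prove an a priori estimate under the $J$ conditions
$$\pi_+(r_j(T_*))=0.\tag{3.7}$$
Put
$$X=|\alpha|+\|1_{B_j}\langle x\rangle^{-2}r\|_\gamma,\qquad E=\|F\|_\gamma+\lambda^{-10}\|w\|_\gamma .$$

Differentiating the orthogonality conditions by means of (3.2) bounds $\dot a_{jk}$, and gives
$$\|\dot a_{jk}\|_\gamma+\|\langle x\rangle^2G_j\|_\gamma\lesssim X+E.\tag{3.8}$$
Integration from time $0$, and the Duhamel operator of $\mathcal D_0$, have norm at most $\gamma^{-1}$ for $\|\cdot\|_\gamma$. Applying (3.2)–(3.4) to $w$ therefore yields
$$\|\langle ir,Z_{jk}\rangle\|_\gamma\lesssim\gamma^{-1}E\qquad(k=1,2).\tag{3.9}$$

Next, $\|G_\infty\|_\gamma\lesssim E+\lambda^{-2}\|r\|_\gamma$, and $(\gamma\lambda)^{-1}=o(1)$. Hence
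$$\|r\|_\gamma\lesssim\gamma^{-1}(X+E),\qquad\|r-\tilde r\|_\gamma\lesssim\gamma^{-1}E+o(1)X.\tag{3.10}$$
With Lemma 3.2, this shows that $d_j=1_{B_j}(r-r_j)$ satisfies
$$\|\langle x\rangle^{-2}d_j\|_\gamma\lesssim(M^{-1}+o(1))X+\gamma^{-1}E.\tag{3.11}$$

Each $r_j$ satisfies the hypotheses of Lemma 3.1, with $b_k=-\dot a_{jk}$ and
$$H_j=-V_Qd_j+1_{B_j}(V_Q-V)r+1_{B_j^c}V_Qr_j+i\alpha_j1_{[0,1]}(\zeta_j-Y_+)-i\sum_k\dot a_{jk}(Z_{jk}-Z_k).$$
Moreover
$$\langle ir_j,Z_k\rangle=\langle ir,Z_{jk}\rangle-\langle id_j,Z_{jk}\rangle+\langle ir_j,Z_k-Z_{jk}\rangle.$$
Apply the lemma, sum the squares over $j$, and use (3.5), (3.8), (3.9) and (3.11). After absorbing a term $o(1)\|\langle x\rangle^{-2}r_j\|_\gamma$ we obtain
$$|\alpha|+\|\langle x\rangle^{-2}r_j\|_\gamma\lesssim(M^{-1}+o(1))X+\gamma^{-1}E.$$
By (3.11), $X$ obeys the same bound. The implied constant does not depend on $M$, so for large $M$ we get $X\lesssim\gamma^{-1}E$. Now (3.8) and (3.10) give $\|w\|_\gamma\lesssim\gamma^{-2}E$. Since $\gamma^{-2}\lambda^{-10}=o(1)$,
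$$\|w\|_\gamma+\gamma^{-1}|\alpha|\lesssim\gamma^{-2}\|F\|_\gamma.\tag{3.12}$$

The conditions (3.7) are $J$ affine equations for $\alpha\in\mathbb R^J$, and do not involve $\gamma$. By (3.12) with $F=0$, their linear part is injective. They therefore have a unique solution, which defines our map.

Finally, $e(t)=\|w_x\|_2^2-\langle Vw,w\rangle+C_1\|w\|_2^2$ is comparable to $\|w\|_{H^1}^2$ for large $C_1$. Since $|V_t|\lesssim\nu^2$, the energy identity gives
$$e'\lesssim\nu^2\|w\|_2^2+e^{1/2}\|\mathcal Dw\|_{H^1}.$$
Thus
$$(e^{-2\gamma t}e(t))'\lesssim e^{-2\gamma t}\big(\nu^2\|w\|_2^2+\gamma^{-1}\|\mathcal Dw\|_{H^1}^2\big).$$
Integrating and using (3.6) and (3.12) proves the estimate. ∎

We want the solitons to disperse after time $T_*$. Let $\Sigma$ be the space with norm $\|\phi\|_{H^4(\mathbb R)}+\|x^4\phi\|_2$. The following construction is that of Duyckaerts and Roudenko [12], carried out in $\Sigma$.

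**Lemma 3.3.** *There is a solution $W\in C(\mathbb R;\Sigma)$ of the focusing equation on the line such that $\widetilde W=e^{-it}W-Q$ satisfies $\|\widetilde W(t)\|_\Sigma\lesssim e^{e_0t}$ for $t\le0$, and $\int_0^\infty\|W\|_\infty^{p-1}dt<\infty$.*

*Proof.* Seek $\widetilde W=\sum_{n=1}^{n_0}e^{ne_0t}Y_n+\text{remainder}$, with $Y_1=\pm Y_+$. For $n\ge2$, $(ne_0-\mathcal A)Y_n$ must equal a polynomial in $Q$, the earlier $Y$'s and their conjugates. As $ne_0$ is not in the spectrum, this defines $Y_n$, which is Schwartz by elliptic regularity.

The remainder has a source of size $O(e^{(n_0+1)e_0t})$. We find it by contraction in the norm $\sup_{t\le t_0}e^{-n_0e_0t}\|\cdot\|_\Sigma$, for very negative $t_0$. The free group grows like $\langle t\rangle^4$ on the algebra $\Sigma$, so the Lipschitz constant is $O(\int_0^\infty\langle t\rangle^4e^{-n_0e_0t}dt)$, which is small for large $n_0$.

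The solution $W$ has the mass and energy of $Q$. Since $\langle Y_+,Q\rangle=0$,
$$\|W_x\|_2^2=\|Q'\|_2^2\pm2e^{e_0t}\langle Y_+,Q^p\rangle+O(e^{2e_0t}).$$
Write $Y_+=a+ib$. The eigenvalue equation gives $\langle L_+a,a\rangle=-\langle L_-b,b\rangle<0$. Also $L_+Q=-(p-1)Q^p$. If $\langle a,Q^p\rangle$ vanished, $L_+$ would be negative definite on the span of $a$ and $Q$, whereas it has only one negative eigenvalue. So we can choose the sign to make $\|W_x\|_2<\|Q'\|_2$ for very negative times.

By [4], an $H^1(\mathbb R)$ solution with the mass and energy of $Q$ and with $\|W_x\|_2<\|Q'\|_2$ is global and scatters in at least one time direction. Here that direction must be forward. Strichartz estimates then give the integral bound, and $\Sigma$ regularity persists. ∎

Put $\tau_0=3e_0^{-1}\log\nu$, $m(t)=e^{e_0(t-T_*)/2}$, and
$$U^\sharp(t,x)=\sum_j\eta\big(4(x-x_j)/L\big)\,\widetilde W(t-T_*-\tau_0,x-x_j).$$

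**Proposition 2.** *For large $\nu$ there is an $H^1$ solution $U+U^\sharp+w$ of $\mathcal E=0$ on $[1,T_*]$, with*
$$\|w(t)\|_{H^1}\le\lambda^{-6}+\varepsilon^{1/2}m(t).$$

*Proof.* We have $\|U^\sharp\|_{H^1}\lesssim\nu^{-5/2}m^2$. On the support of its $j$-th term, $U-Q(\cdot-x_j)$ is $O(\varepsilon)$ with derivative $O(\nu\varepsilon)$. The cutoff produces errors $O(L^{-1}\|\widetilde W\|_\Sigma)$. Since $\mathcal E(Q+\widetilde W)=\mathcal E(Q)=0$, it follows that
$$\|\mathcal E(U+U^\sharp)\|_{H^1}\lesssim\lambda^{-10}+\varepsilon m^2.$$

Let $\mathcal SF=w$ be the map of Proposition 1. Splitting $F$ into two parts, and using $\gamma=M/L$ for one and $\gamma=e_0/2$ for the other, we see that
$$\|F(t)\|_{H^1}\le a+b\,m^2\quad\Longrightarrow\quad\|\mathcal SF(t)\|_{H^1}\lesssim\lambda^3a+\nu b\,m.\tag{3.13}$$
Here we used $T_*\lesssim L$.

Consider the equation
$$w=-\mathcal S\big[\mathcal E(U+U^\sharp)+\mathcal N(U+U^\sharp+w)-\mathcal N(U+U^\sharp)-Vw\big]$$
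on the unit ball of the norm $\|w\|_*=\sup_t\|w(t)\|_{H^1}/(\lambda^{-6}+\varepsilon^{1/2}m)$. For $w,w'$ in this ball, the two brackets differ in $H^1$ by at most a constant times
$$\nu\big(\lambda^{-12}+(\varepsilon+\nu^{-5/2}\varepsilon^{1/2})m^2\big)\|w-w'\|_*.$$
By (3.13), the right side has Lipschitz constant $o(1)$, and norm $o(1)$ at $w=0$. So it has a fixed point. The extra term in (3.6) vanishes for $t>1$, so the fixed point gives an exact solution there. ∎

## 4. Instability of the focusing NLS

It remains to follow the solution while the solitons disperse. On the circle their debris refocuses at rational times, and these revivals must be included in the approximation.

Write $\mathcal H=i\partial_t+\partial_x^2$. Bourgain's $L^6$ estimate [3], Bernstein's inequality and interpolation give, on a bounded interval starting at $t_1$,
$$\|P_{\le N}w\|_{L^r_tL^\infty_x}\lesssim N^{\frac12-\frac2r+}\big(\|w(t_1)\|_2+\|\mathcal Hw\|_{L^1_tL^2_x}\big),\qquad r\ge6.\tag{4.1}$$
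Here $+$ denotes an arbitrarily small loss.

Fix $\sigma=\frac12-\frac1{4p}>s_p$. By the subcritical theory of [3], data sufficiently near $v(0)$ in $H^\sigma$ give solutions on $[0,h]$ which are near $v$ in $C_tH^\sigma$ and bounded in $L^p_tL^\infty_x$. We also use the product estimate $\|\mathcal N(u)\|_{H^r}\lesssim\|u\|_\infty^{p-1}\|u\|_{H^r}$ for $r\ge0$.

*Proof of Theorem 2.* We may assume $v\not\equiv0$.

*Step 1: the change of phase.* Let $E_n$ denote averaging over $2^n$ equal arcs. For $0\le r<\frac12$ and $F\in H^r$, the Haar characterization of $H^r$ gives $E_nF\to F$ in $H^r$ and $\|F-E_nF\|_2=o(2^{-nr})$. It also gives $\|F\|_{H^r}\lesssim2^{nr}\|F\|_2$ for step functions on these arcs.

Let $g_0=E_nv(0)$, and let $f_0$ have the modulus of $g_0$ and the argument of $E_nf$. Since $|f|=|v(0)|$, we have $\|f_0-E_nf\|_2=o(2^{-ns})$. So for large $n$, $f_0$ is close to $f$ in $H^s$ and $g_0$ is close to $v(0)$ in $H^\sigma$.

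Fix such an $n$, and then a small $\varrho$. Let $u$ be the image under (2.1) of the solution in Proposition 2. By Lemma 2.2, $u(\lambda^{-2})$ is close to $f$ in $H^s$, and $S_1=S(\lambda^{-2}T_*)$ is close to $v(0)$ in $H^\sigma$. The elapsed time tends to zero.

Translate time so that $\lambda^{-2}T_*$ becomes $t_1=-\lambda^{-2}\tau_0$, and put $I=[t_1,t_1+h]$. Let $\tilde v$ be the solution on $I$ with $\tilde v(t_1)=S_1$. It suffices to show that $u$ extends over $I$ in $H^1$, and that
$$\sup_I\|u-\tilde v\|_{H^s}\to0.\tag{4.2}$$
A smooth solution is then obtained by continuous dependence in $H^1$.

*Step 2: the debris.* Let $E(\tau)=e^{i\tau\partial_x^2}$ on the line. Its kernel and the vector field $x+2i\tau\partial_x$ give the standard bounds
$$|E(\tau)\phi(y)|\lesssim\langle\tau\rangle^{-1/2}\big\langle y/\langle\tau\rangle\big\rangle^{-2}\|\phi\|_\Sigma,\tag{4.3}$$
$$\|E(-\tau)\mathcal N(E(\tau)\phi)\|_\Sigma\lesssim\|E(\tau)\phi\|_\infty^{p-1}\|\phi\|_\Sigma.\tag{4.4}$$
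With $y_j=x_j-2\nu(T_*+\tau_0)$, put
$$\mathcal G\phi(x)=\lambda^{\frac2{p-1}}e^{-i\nu\lambda x}\sum_j\sum_{n\in\mathbb Z}\phi(\lambda x-y_j-2\pi\lambda n).$$
Then $\|\mathcal G\phi\|_{H^r}\lesssim\nu^2\lambda^{r-s_p}\|\phi\|_\Sigma$ for $0\le r\le1$.

Suppose $t=2\pi a/q+\lambda^{-2}\tau$ with $(a,q)=1$. The free propagator at time $2\pi a/q$ is a combination of translations by multiples of $2\pi/q$, with Gauss sums as coefficients. Hence
$$e^{it\partial_x^2}\mathcal G\phi=\lambda^{\frac2{p-1}}e^{-i\nu\lambda x-i\nu^2\tau}\sum_j\sum_{n\in\mathbb Z}c_n\,(E(\tau)\phi)\Big(\lambda x-y_j-\frac{2\pi\lambda n}q+2\nu\tau\Big).\tag{4.5}$$
Each $|c_n|$ is $0$ or $\gamma_q$, where $\gamma_q=q^{-1/2}$ for odd $q$ and $\gamma_q=(2/q)^{1/2}$ for even $q$.

Call $t$ *major* if it has such a representation with $q\le q_0$ and $|\tau|\le q_0$. The major times form disjoint arcs. Define $\phi(t)$ by $\phi(t_1)=E(\tau_0)W(-\tau_0)$, by
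$$i\phi'(t)=-\lambda^2\gamma_q^{p-1}E(-\tau)\mathcal N(E(\tau)\phi)$$
on the major arcs, and by $\phi'=0$ elsewhere.

On the first arc $E(\tau)\phi=W(\tau)$. By (4.4) and Lemma 3.3, $\|\phi\|_\Sigma$ is bounded there for $\tau\ge0$ by a constant depending only on $p$. Every other arc meeting $I$ has $q\ge1/h_0$, and changes $\phi$ by $O(q^{-3}\|\phi\|_\Sigma^p)$. There are at most $q$ arcs for each $q$, and $\sum_{q\ge1/h_0}q^{-2}\lesssim h_0$. So for $h_0=h_0(p)$ small, $\phi$ stays bounded in $\Sigma$ for $t\ge0$. Including the initial interval $-\tau_0\le\tau\le0$, we have
$$\sup_I\|\phi\|_\Sigma+\int_I\|\phi'\|_\Sigma\,dt\lesssim\nu.$$

Let $\Lambda=\lambda^{1/(100p)}$ and $v_\Lambda=P_{\le\Lambda}\tilde v$, and put
$$V_1=\tfrac{p+1}2|v_\Lambda|^{p-1},\qquad V_2=\tfrac{p-1}2|v_\Lambda|^{p-3}v_\Lambda^2.$$
Let $\Gamma'(t)$ be the spatial mean of $V_1$, which is bounded, and set
$$z(t)=e^{i\Gamma(t)}e^{it\partial_x^2}\mathcal G\phi(t).$$
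Then
$$\|z\|_{L^\infty H^r}+\|\mathcal Hz\|_{L^1H^r}\lesssim\nu^C\lambda^{r-s_p}\qquad(0\le r\le1).\tag{4.6}$$
For a suitable choice of $\Gamma(t_1)$, Lemmas 2.1 and 2.2 and Proposition 2 give
$$\|(u-\tilde v-z)(t_1)\|_2\lesssim\varepsilon^{1/2}\lambda^{-s_p},\qquad\|u(t_1)\|_{H^\sigma}\lesssim\nu^3\lambda^{\sigma-s_p}.\tag{4.7}$$

By Dirichlet's theorem every $t$ has a representation with $q\le\lambda$ and $|\tau|\le2\pi\lambda/q$. Then (4.3) and (4.5) give
$$\|z(t)\|_\infty\lesssim\nu^2\lambda^{\frac2{p-1}}(q\langle\tau\rangle)^{-1/2}.$$
Summing over $a$ and $q$, we obtain
$$\|z\|_{L^2L^\infty}\lesssim\nu^C\lambda^{-s_p},\qquad\int_{t\text{ not major}}\|z\|_\infty^{p-1}dt\lesssim\nu^Cq_0^{-1}.\tag{4.8}$$
At major times the centres in (4.5) are $\lambda^{1/2}$-separated, by (2.2). At any point, the terms other than the nearest one therefore have total modulus
$$O\big(\nu q_0^2\lambda^{-1}\lambda^{\frac2{p-1}}\big).\tag{4.9}$$
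Adding the contributions of the arcs, the first of which is $O(\tau_0)$, we find for large $\nu$
$$\int_I\|z\|_\infty^{p-1}dt\le C(p)\log\nu.\tag{4.10}$$

*Step 3: the error.* Call a function *negligible* if its $L^1_tL^2_x$ norm is $O(\nu^C\lambda^{-s_p-c})$. We have
$$\mathcal H(\tilde v+z)+\mathcal N(\tilde v+z)=R_1+R_2+R_3,$$
where
$$\begin{aligned}
R_1&=\mathcal Hz+\Gamma'z+\mathcal N(z),\\
R_2&=\mathcal N(\tilde v+z)-\mathcal N(\tilde v)-\mathcal N(z)-V_1z-V_2\bar z,\\
R_3&=(V_1-\Gamma')z+V_2\bar z.
\end{aligned}$$

Off the major arcs $R_1=\mathcal N(z)$, which is negligible by (4.6) and (4.8). On them, the equation for $\phi$ shows that $R_1$ is the difference between $\mathcal N$ of the sum (4.5) and the sum of $\mathcal N$ of its terms, multiplied by $e^{i\Gamma}$. By (4.9), it is bounded by $\nu^Cq_0^2\lambda$ times the sum of the moduli of the terms. That sum has $L^2$ norm $O(\nu^Cq_0\lambda^{-s_p})$, and the arcs have total length $O(q_0^3\lambda^{-2})$. Since $q_0^6/\lambda=\lambda^{-2/5}$, $R_1$ is negligible.

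By Sobolev embedding, $\|\tilde v-v_\Lambda\|_{L^{2p}}\lesssim\Lambda^{-1/(4p)}$. So the part of $R_2$ which is linear in $z$ has coefficients $O(\lambda^{-c})$ in $L^\infty L^2$, and is negligible by (4.8). The other terms are bounded by $|\tilde v|^{p-k}|z|^k$ with $2\le k\le p-1$. Their norms are at most
$$\|\tilde v\|_{L^pL^\infty}^{p-k}\|z\|_{L^rL^\infty}^{k-1}\|z\|_{L^\infty L^2},\qquad r=\frac{p(k-1)}k\in[2,p-1).$$
Interpolating between (4.8) and (4.10) shows that they are negligible too.

We remove $R_3$ by a normal form. Write $z=\sum z_n(t)e^{inx-in^2t}$. Since $|z_n|\lesssim\nu^C\lambda^{-s_p-1/2}$, the modes $|n|\le\lambda^{1/2}$ make a negligible contribution to $R_3$. The remaining terms have the forms
$$d_l(t)z_ne^{i(n+l)x-in^2t}\quad(l\ne0),\qquad \tilde d_l(t)\bar z_ne^{i(l-n)x+in^2t},$$
where $|l|\le p\Lambda$, and the coefficients $d_l,\tilde d_l$ and their time derivatives are $O(\Lambda^{p+1})$. On these exponentials $\mathcal H$ acts as multiplication by $n^2-(n+l)^2$ or by $-n^2-(l-n)^2$. Both numbers have modulus at least $|n|$.

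Divide each term by minus this number, and call the sum $\tilde z$. By (4.6), $\mathcal H\tilde z+R_3$ is negligible, and
$$\|\tilde z\|_{L^\infty L^2}\lesssim\nu^C\lambda^{-s_p-1/4},\qquad\|\tilde z\|_{L^\infty H^1}\lesssim\nu^C\Lambda^{p+2}\lambda^{-s_p}=o(1).$$

*Step 4: stability.* The function $w=u-\tilde v-z-\tilde z$ satisfies
$$\mathcal Hw=\mathcal N(\tilde v+z)-\mathcal N(u)+\text{negligible terms}.$$
Suppose $\|w\|_{L^{p-1}L^\infty}\le1$ on an initial subinterval of $I$. By (4.10), Gronwall's inequality there loses only a factor $\nu^C$. So (4.7) and the product estimate give
$$\|w\|_{L^\infty L^2}+\|\mathcal Hw\|_{L^1L^2}\lesssim\nu^C\lambda^{-s_p-c},\qquad\|u\|_{L^\infty H^\sigma}+\|\mathcal Hu\|_{L^1H^\sigma}\lesssim\nu^C\lambda^{\sigma-s_p}.$$

Take $N=\lambda^{1+c}$. Apply (4.1) with $r=p-1$ to $P_{\le N}w$, and to the dyadic pieces of $u,\tilde v,z$ above frequency $N$. This yields
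$$\|w\|_{L^{p-1}L^\infty}\lesssim\nu^C\big(\lambda^{-c(1-s_p)+}+\lambda^{-c(\sigma-s_p)+}\big)+o(1),$$
which tends to zero if $A$ is large.

By continuity the assumption holds as long as $u$ exists in $I$. Thus $\int\|u\|_\infty^{p-1}dt$ stays bounded, and $u$ extends over $I$ in $H^1$. Interpolating between $L^2$ and $H^\sigma$ gives $\|u-\tilde v\|_{H^s}\lesssim\nu^C\lambda^{s-s_p}$. For large $A$ this proves (4.2). ∎

*Proof of Theorem 1.* Necessity follows from conservation of mass. For sufficiency we may assume, by approximation, that $f$ and $g$ are smooth, nowhere zero and of equal mass.

There is a one-parameter family of increasing diffeomorphisms $X$ of $\mathbb R$ with
$$X(x+2\pi)=X(x)+2\pi,\qquad|g(X)|^2X'=|f|^2.$$
Choose the one for which $X(x)-x$ has mean zero, and write $X=x+2\psi'$ with $\psi$ periodic. The maps $x+2\tau\psi'$ are diffeomorphisms for $0\le\tau\le1$. Hence
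$$\Psi_\tau+\Psi_x^2=0,\qquad a_\tau+2\Psi_xa_x+\Psi_{xx}a=0,\qquad(\Psi,a)(0)=(\psi,|f|)$$
has a smooth solution up to $\tau=1$, and $a(1)=|g|$.

The function $a(t/h)e^{i\Psi(t/h)/h}$ solves (NLS) on $[0,h]$ with the error $(a_{xx}+a^p)e^{i\Psi/h}$. This error is $O(1)$ in the norm $\|F\|_2+h\|F_x\|_2$, which controls $h^{1/2}\|F\|_\infty$. By Gronwall's inequality, the exact solution $v$ with the same datum exists on $[0,h]$ for small $h$, and differs from the approximation by $O(h)$ in that norm. With the unimodular function $\Xi=e^{-i\Psi(1)/h}g/|g|$, we obtain
$$|v(0)|=|f|,\qquad\|\Xi v(h)-g\|_{H^s}\lesssim h^{1-s}.$$

Fix a small $h$. Theorem 2 gives a smooth solution $u_1$ on an interval $[0,T_1]$, $T_1<2h$, with $u_1(0)$ close to $f$ and $\Xi u_1(T_1)$ close to $g$. Apply Theorem 2 again, to the solution $\overline{u_1(T_1-t)}$ and the datum $\overline{\Xi u_1(T_1)}$. Reversing time and conjugating, we obtain a smooth solution which starts near $f$ and ends near $g$ after a time less than $3h$. ∎

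## 5. Milder instability for the defocusing equation

Now let $\omega=1$ and $p=2k+1$, and assume $2\pi\le\theta<4\pi$. The notation of Sections 2–4 is no longer in force. For a sequence $b$ put
$$F_b(\tau,y)=\sum_mb_me^{imy-im^2\tau},\qquad R(b)=\mathbb E|F_b|^{p-1},$$
where $\mathbb E$ is the average over $\mathbb T^2$. The first lemma bounds $R$ from below in terms of quantities which will be almost conserved. Its logarithm is the one in Bourgain's $L^6$ example [3].

**Lemma 5.1.** *Let $L\ge2$ and $A>0$, and suppose that*
$$\sum(1+m^2/L^2)|b_m|^2\lesssim A^2/L,\qquad\mathbb E|F_b|^{p+1}\gtrsim A^{p+1}L^{-3}.\tag{5.1}$$
*Then $R(b)\gtrsim A^{p-1}L^{-3}$. If $p=7$, then $R(b)\gtrsim A^6L^{-3}(\log L)^{1/7}$.*

*Proof.* Write $\|F_b\|_\infty=\alpha A$. Then $\alpha\lesssim1$ by Cauchy–Schwarz, and the second hypothesis gives
$$R(b)\gtrsim\alpha^{-2}A^{p-1}L^{-3}.$$

Let $p=7$. By Cauchy–Schwarz again, $F_b$ varies by $O(A\eta^{1/2})$ on a box of dimensions $(\eta/L)^2\times\eta/L$, for $\eta\le1$. Taking $\eta$ to be a small multiple of $\alpha^2$, we find such a box $\mathcal B$ with
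$$\iint_{\mathcal B}|F_b|^6\gtrsim\alpha^{12}A^6L^{-3}.$$
Expanding $e^{2\pi iam^2/r}$ in characters modulo $r$ gives
$$F_b(\tau,y)=\sum_{n\bmod r}c_nF_b\Big(\tau+\frac{2\pi a}r,\,y+\frac{2\pi n}r\Big),\qquad\sum|c_n|^2=1.$$
So the sixth powers of the moduli of these $r$ translates sum to at least $r^{-2}|F_b(\tau,y)|^6$. For reduced fractions $a/r$ with $r\le L$, the translated boxes are disjoint. Since $\sum_{r\le L}\varphi(r)r^{-2}\sim\log L$ up to constants, we get
$$R(b)\gtrsim\alpha^{12}A^6L^{-3}\log L.$$
Finally, $\max(\alpha^{-2},\alpha^{12}\log L)\ge(\log L)^{1/7}$. ∎

Let $L\to\infty$. Choose $A^{p-1}=L^3\log L$ if $p\ge9$, and $A^6=L^3(\log L)^{-1/14}$ if $p=7$. Let $b_m^0=A/L$ for $0\le m<L$, and $b_m^0=0$ otherwise. Then $b^0$ satisfies (5.1), while
$$\mu:=\|b^0\|_{\ell^2}=AL^{-1/2}\to0,\qquad A^{p+1}L^{-3}\to\infty.$$

Given a path $b(t)$, let $t_*$ be the first time at which $(k+1)\int_0^tR(b)=\theta$, or $(\log L)^{-1/20}$ if that is smaller. By Hölder's inequality,
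$$\int_0^{t_*}\mathbb E|F_b|^{2j}dt=o(1)\qquad(0\le j<k).\tag{5.2}$$
If (5.1) holds on $[0,t_*]$, then $R(b)\gtrsim(\log L)^{1/14}$ there, and therefore
$$(k+1)\int_0^{t_*}R(b)\,dt=\theta.\tag{5.3}$$
With the coefficients $\gamma_j=\binom{k+1}j\binom kj$, which also occur in [9], put
$$\Theta(w,b)=\sum_{j=0}^k\gamma_j|w|^{2k-2j}\,\mathbb E|F_b|^{2j}.$$
The last term of this sum is $(k+1)R(b)$.

*Proof of Theorem 3(i).* We may assume $f$ smooth. Consider the system
$$\begin{aligned}
iw_t+w_{xx}&=\Theta(w,b)w,\\
i\dot b_m&=\sum_{j=0}^k\gamma_j\Big(\frac1{2\pi}\int|w|^{2j}\Big)\,\mathbb E\big[|F_b|^{2k-2j}F_be^{-imy+im^2\tau}\big],
\end{aligned}\tag{5.4}$$
with data $(f,b^0)$. It is locally well-posed in the algebra norms $\|w\|_{H^1}$ and $\|\langle m\rangle b\|_{\ell^2}$. It conserves $\|w\|_2$, $\sum|b_m|^2$, $\sum m^2|b_m|^2$, and its Hamiltonian, which is the average over $(x,\phi,\tau,y)\in\mathbb T^4$ of
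$$|w_x|^2+\frac1{k+1}|w(x)+e^{i\phi}F_b(\tau,y)|^{p+1}.$$
The solution is therefore global.

Remove the factor $\exp(-i(k+1)\int_0^tR)$ from $w$. By (5.2), Duhamel's formula and a continuity argument, what remains is $f+o(1)$ in $H^1$ on $[0,t_*]$. Conservation of the Hamiltonian then gives $\|F_b\|_{p+1}\ge\|F_{b^0}\|_{p+1}-O(1)$. So (5.1) persists, and (5.3) gives
$$w(t_*)=e^{-i\theta}f+o(1).$$

Now fix $L$ and let the integer $K$ tend to infinity. Put $n_m=K+mK^2$ and
$$u_K=w+\sum_mb_m(t)e^{in_mx-in_m^2t}.$$
Expand $\mathcal N(u_K)$ into monomials $c(t)e^{inx-i\tau t}$. The coefficients $c(t)$ are absolutely summable and independent of $K$, and
$$n=l+jK+mK^2,\qquad\tau=jK^2+2mK^3+m'K^4.$$
Here $l$ is the total frequency of the factors from $w$. The integers $j,m,m'$ are the signed count of the factors from $b$, the signed sum of their indices, and the signed sum of the squared indices. Thus
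$$n^2-\tau=l^2+2ljK+(j^2-j+2lm)K^2+2m(j-1)K^3+(m^2-m')K^4.$$
This is constant in $K$ exactly when $j=m=m'=0$, or when $j=1$, $l=0$ and $m'=m^2$. These two families make up the right sides of (5.4).

The Duhamel integral of every other monomial tends to zero uniformly, by the Riemann–Lebesgue lemma. By dominated convergence, $u_K$ satisfies the integral form of (NLS) on $[0,1]$ up to $o(1)$ in the Wiener algebra. By Gronwall's inequality, the exact solution with datum $u_K(0)$ is $u_K+o(1)$. Since $\|u_K-w\|_2\lesssim\mu$, letting first $K$ and then $L$ tend to infinity proves the claim. ∎

For $s>0$ the frequencies must be polynomial in $L$, so the last use of Gronwall's inequality is too costly. We use almost conservation laws for the exact solution instead.

*Proof of Theorem 3(ii).* Let $q\to\infty$ through the primes congruent to $-1$ modulo $8(p+2)!$. By quadratic reciprocity, $-1$ is a non-residue modulo $q$, while every prime up to $p+2$ is a residue. Let $B=B(p)$ be a large integer, and put $L=\lfloor q^{1/B}\rfloor$ and $K=q^B$. The solution with datum $f+\sum b_m^0e^{iK(1+qm)x}$ is global and has the form
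$$u=\sum_na_n(t)e^{iKnx-iK^2n^2t}.$$
Conservation of mass and energy gives
$$\|a\|_{\ell^2}\lesssim1,\qquad\|na_n\|_{\ell^2}\lesssim\mu qL.\tag{5.5}$$
Hence $\|a\|_{\ell^1}+\|\dot a\|_{\ell^1}\lesssim q^C$.

Call a tuple $(n_1,\dots,n_{p+1})$ *resonant* if $\sum\pm n_i=\sum\pm n_i^2=0$, with alternating signs. Every other term in the equation for $a$ oscillates with frequency at least $K^2$. Integrating by parts once, we may discard those terms when computing the increment, for $t\le1$, of any of
$$a_0,\qquad\sum_{n\in\mathcal S}|a_n|^2\quad(\mathcal S\subset\mathbb Z),\qquad\mathbb E|F_a|^{p+1}.$$
The error is $O(q^CK^{-2})$. The resonant terms conserve the third quantity, which is a multiple of their Hamiltonian. After symmetrization, their contribution to the derivative of the second is a constant multiple of
$$\operatorname{Im}\sum_{\text{resonant}}\Big(\sum_i\pm1_{\mathcal S}(n_i)\Big)a_{n_1}\bar a_{n_2}\cdots\bar a_{n_{p+1}}.\tag{5.6}$$

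First take $\mathcal S=\{n\not\equiv0,1\bmod q\}$ and $z=a1_{\mathcal S}$. A resonant tuple cannot have exactly one entry in $\mathcal S$, because $\sum\pm n_i(n_i-1)=0$. Suppose it has exactly two, $x$ and $y$, of the same sign. Then $x+y\equiv x^2+y^2\equiv j$ for some $|j|\le p$, so
$$(x-y)^2\equiv j(2-j)\pmod q.$$
If $j\in\{0,1,2\}$, this forces $x,y\notin\mathcal S$. Otherwise the right side is a non-residue. Thus every nonzero term of (5.6) has at least three entries in $\mathcal S$.

Using $\|z\|_{\ell^1}^2\lesssim\|z\|_{\ell^2}\|nz_n\|_{\ell^2}$, we get
$$\|z(t)\|_{\ell^2}^2\lesssim q^CK^{-2}+q^C\int_0^t\|z\|_{\ell^2}^{5/2}.$$
For large $B$, a continuity argument gives $\|z\|_{\ell^1}\le q^{-B/4}$ on $[0,1]$. We may now discard $z$ at a cost $O(q^{-1})$.

In each remaining resonant tuple, the signed count of entries congruent to $1$ is a multiple of $q$, hence zero. So $b_m:=a_{1+qm}$ satisfies $\|b\|_{\ell^2}^2=\mu^2+O(q^{-1})$. With (5.5), this gives the first half of (5.1). If $v=a1_{1+q\mathbb Z}$, then $|F_v(\tau,y)|=|F_b(q^2\tau,q(y-2\tau))|$, so $F_v$ and $F_b$ have the same absolute moments.

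Next take $\mathcal S=q\mathbb Z\setminus\{0\}$ and $w=a1_{\mathcal S}$. By (5.5),
$$\|w\|_{\ell^1}\lesssim(L\|w\|_{\ell^2})^{1/2},\qquad\|a\|_{\ell^1}\lesssim L^{1/2}.$$
Modulo $q^2$ we have $n^2\equiv0$ on $q\mathbb Z$ and $n^2\equiv2n-1$ on $1+q\mathbb Z$. Resonance therefore implies that the signed sum of the entries in $q\mathbb Z$ is divisible by $q^2$.

If this sum is nonzero, some entry has size at least $q^2/(p+1)$. By (5.5), such tuples contribute $O(L^C/q)$ to (5.6). If the sum is zero, there cannot be exactly one entry in $\mathcal S$, and two cases remain.

- With exactly two entries in $\mathcal S$, a term contributes only if they are $n,-n$ and carry the same sign. The sum over the entries in $1+q\mathbb Z$ is then a Fourier coefficient of $|F_v|^{2j}$ for some $j\le k$. These terms total $O((1+R(b))\|w\|_{\ell^2}^2)$.
- The terms with three or more entries in $\mathcal S$ total $O(L^C\|w\|_{\ell^2}^{5/2})$.

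Hence
$$\|w(t)\|_{\ell^2}^2\lesssim L^Cq^{-1}+\int_0^t\Big((1+R(b))\|w\|_{\ell^2}^2+L^C\|w\|_{\ell^2}^{5/2}\Big).$$
On $[0,t_*]$ the integral of $R(b)$ is bounded. Gronwall's inequality and continuity give $\|w\|_{\ell^2}^2\lesssim L^C/q$ there, so $\|w\|_{\ell^1}\le q^{-1/5}$ for large $B$.

In particular $\|F_a-F_v\|_\infty\lesssim1$. The almost conservation of $\mathbb E|F_a|^{p+1}$ now gives the second half of (5.1), and hence (5.3). Discarding $w$ from the equation for $a_0$ leaves
$$a_0(t)=f-i\int_0^t\Theta(a_0,b)a_0\,dt'+o(1).$$
By (5.2), (5.3) and Gronwall's inequality, $a_0(t_*)=e^{-i\theta}f+o(1)$.

Finally, on $[0,t_*]$,
$$\|u-a_0\|_{H^s}\lesssim\mu(KqL)^s\lesssim L^{-\frac{p-7}{2(p-1)}+(B^2+B+1)s+o(1)}.$$
This proves the claim with $\sigma_p=\dfrac{p-7}{2(p-1)(B^2+B+1)}$. ∎

**Remark 5.1.** Together with [9] and the well-posedness theory, Theorem 1 decides whether the instability of [9] occurs for the focusing equation for every odd $p$ and every $s$, except $(p,s)=(5,0)$. That endpoint is not treated here, for either sign. For the defocusing equation we also leave open $0<s<\frac16$ when $p=7$, and $\sigma_p\le s<s_p$ when $p\ge9$. We have not tried to optimize $\sigma_p$.
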